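# Uniform families of minimal rational curves: homogeneity without 2-uniformity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Fano manifold of Picard number one and dimension $m$. Occhetta, Solá Conde and Watanabe proved that $X$ is homogeneous if it carries an unsplit 2-uniform dominating family of rational curves of anticanonical degree at most $2(m+2)/3$. A recent theorem of Fedorov removes the degree bound. We show that in degree at least $(3m+2)/4$ the 2-uniformity hypothesis can be dropped: uniformity alone forces $X$ to be a projective space, a quadric, $\mathrm{Gr}(2,5)$ or the spinor tenfold. In degree at least $m/2+2$ we replace 2-uniformity by a condition on one Betti number. The Campana–Peternell conjecture follows for Fano manifolds of index at least $(3m+2)/4$ whose Picard group is generated by a very ample line bundle.

## 1. Introduction

Throughout, $X$ is a complex Fano manifold of Picard number one and dimension $m\ge4$, and $\mathcal M$ is an unsplit dominating family of rational curves on $X$. Put $d=-K_X\cdot\mathcal M$. We write $Q^m$ for the smooth quadric and $\mathbb S_5$ for the spinor tenfold.

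The family is *uniform* if $f^*T_X$ has the same splitting type for the normalizations $f:\mathbb P^1\to X$ of all its members. A *minimal section* over $f$ is the lift of $f$ to the Grothendieck projectivization of $T_X$ defined by a surjection $f^*T_X\to\mathcal O$. A uniform family is *2-uniform* if the tangent bundle of that projectivization has the same splitting type on all minimal sections.

### Previous results

The main theorem of [OSW] says that $X$ is homogeneous if $\mathcal M$ is 2-uniform and $d\le2(m+2)/3$. The proof shows that the variety of minimal rational tangents (VMRT) and its dual are smooth. It then applies a classification of Ein, which requires the degree bound.

Fedorov [Fe] recently completed the classification of smooth varieties with smooth dual. Inserting his theorem into the proof in [OSW] gives the best previously available statement:

> If $\mathcal M$ is 2-uniform, of any degree, then $X$ is one of
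> $$\mathbb P^m,\quad Q^m,\quad \mathrm{Gr}(2,n),\quad \mathbb S_5,\quad E_6/P_1.\tag{$*$}$$

Without 2-uniformity, the homogeneity results I know require other strong assumptions. They apply when the fibres of the evaluation map are rational homogeneous [OSWi], when the pseudoindex is at least $m$ [CMS, DH], or when $X$ is a convex complete intersection [Pa]. The related Campana–Peternell conjecture, that Fano manifolds with nef tangent bundle are homogeneous, is known up to dimension six [Ka, Op].

### New results

**Theorem A.** *If $\mathcal M$ is uniform and $d\ge(3m+2)/4$, then $X$ is isomorphic to $\mathbb P^m$, $Q^m$, $\mathrm{Gr}(2,5)$ or $\mathbb S_5$.*

The last two varieties attain equality. Nothing is assumed about minimal sections, the dual of the VMRT, positivity of $T_X$, or a projective embedding of $X$.

**Theorem B.** *Let $\mathcal M$ be uniform with $m/2+2\le d\le m$. Let $F$ be a fibre of the evaluation map and put $j=2d-m-2$. If $b_j(F)>b_j(\mathbb P^{m-1})$, then $X$ is an even-dimensional quadric, $\mathrm{Gr}(2,n)$, $\mathbb S_5$ or $E_6/P_1$, and $\mathcal M$ is its family of lines.*

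**Corollary C.** *Suppose that $\operatorname{Pic}X$ is generated by a very ample line bundle and that $X$ has index at least $(3m+2)/4$. If every line on $X$ is free, for instance if $T_X$ is nef, then $X$ is $\mathbb P^m$, $Q^m$, $\mathrm{Gr}(2,5)$ or $\mathbb S_5$.*

These are the main results. We also show that in every degree it suffices to test 2-uniformity over one general curve.

**Theorem D.** *Let $\mathcal M$ be uniform. If all minimal sections over one general member of $\mathcal M$ have the same splitting type, then $X$ is in the list $(*)$.*

Theorem D could also be deduced from [IL] and [Fe], but no proof below uses [Fe]. I do not settle whether uniformity alone suffices when $d<(3m+2)/4$.

### Method

We restrict the family of VMRTs to one curve of $\mathcal M$. Chains of two curves yield a functional equation for the Chern character of its normal bundle. This equation forces the Chern roots on a fibre to be positive integer multiples of the hyperplane class, as for a complete intersection. A Chern number that counts singular fibres is then positive unless the VMRT is a quadric.

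Computing Chern characters through the two fibrations of the universal family is a known technique; see [AC] and [Op]. The proof of Theorem B adapts Hartshorne's proof of Barth's theorem [Ha] and Hwang's approach to the stability of tangent bundles [Hw].

## 2. Preliminaries

From now on $\mathcal M$ is uniform. Cohomology has rational coefficients, and $\mathbf P(E)$ denotes the bundle of lines in $E$.

### 2.1. The tangent map

Let $p:U\to\mathcal M$ be the universal $\mathbb P^1$-fibration and $q:U\to X$ the evaluation map. Put
$$c=d-2,\qquad k=m-1-c.$$
The general member of $\mathcal M$ is standard, so every member satisfies
$$f^*T_X\cong\mathcal O(2)\oplus\mathcal O(1)^{c}\oplus\mathcal O^{k}.$$

The varieties $U$ and $\mathcal M$ are smooth and projective. The map $q$ is smooth, with connected fibres $F_x$ of dimension $c$ [OSW, §§3, 5]. We write $F$ for a general fibre. Since $X$ is simply connected, the local systems $R^iq_*\mathbb Q$ are constant. By Deligne's theorem, the Leray spectral sequences of $q$ and of its base changes to smooth curves degenerate.

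The splitting type gives subbundles $T_p\subset\mathcal P\subset q^*T_X$, where $\mathcal P$ restricts to $\mathcal O(2)\oplus\mathcal O(1)^c$ on each fibre of $p$. Put
$$A=\mathcal P/T_p,\qquad B=q^*T_X/\mathcal P.$$

The line subbundle $T_p$ defines the tangent map $\tau:U\to\mathbf P(T_X)$. For general $x$, the VMRT is $\tau(F_x)$. Let $o\in F_x$ lie on the curve $f$, and let $N_f=f^*T_X/T_{\mathbb P^1}$. Then $T_oF_x=H^0(N_f(-o))$, and $d\tau$ sends a section to its derivative at $o$ (compare [Hw, Proposition 1.4]). Hence $\tau$ is an immersion, the affine tangent space of $\tau|_{F_x}$ at $o$ is $\mathcal P_o$, and the normal bundle of $\tau$ is
$$N=B\otimes\Omega_p.$$

### 2.2. Quoted results

In (F1)–(F3), $V\subsetneq\mathbb P^{c+k}$ is smooth and irreducible of dimension $c$.

**(F1)** (Fulton–Hansen; see [La, §3.4].) If $c>k$, an unramified morphism from an irreducible projective $c$-fold to $\mathbb P^{c+k}$ is an embedding. If $\dim\operatorname{Sec}V\le2c$, then $\operatorname{Tan}V=\operatorname{Sec}V$.

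**(F2)** (Barth–Larsen; see [La, §3.2].) We have $\pi_i(\mathbb P^{c+k},V)=0$ for $i\le c-k+1$. In particular $H^i(\mathbb P^{c+k})\cong H^i(V)$ for $i\le c-k$.

**(F3)** (Zak [Za].) Let $V$ be nondegenerate. If a proper linear subspace $L$ contains the tangent spaces of $V$ along a subvariety $V'$, then $\dim V'\le\dim L-c$. In particular the dual defect of $V$ is at most $k-1$. If $c>2k-4$, then $\operatorname{Sec}V=\mathbb P^{c+k}$.

**(F4)** (Hwang–Mok [HM2, §§1.2–1.3]; see also [Hw, §2].) Suppose that the general VMRT of $X$ is smooth and irreducible of dimension $c$, and that its affine cone spans a subspace of dimension less than $2(c+1)$. Then this subspace is all of $T_xX$.

**(F5)** If $k=0$, then $X\cong\mathbb P^m$ [CMS]. If the general VMRT is projectively equivalent to that of an irreducible compact Hermitian symmetric space of rank at least two, then $X$ is isomorphic to that space [Mo].

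**(F6)** (Hwang–Mok [HM1].) Suppose that $X$ has a holomorphic $G$-structure, where $G\subsetneq GL_m$ is connected, reductive and acts irreducibly. Then $X$ is an irreducible compact Hermitian symmetric space of rank at least two.

Facts (F1), (F3) and (F4) give the following.

**Lemma 1.** *If $c>k\ge1$, then $\tau$ is an embedding and $F\subset\mathbb P^{m-1}$ is nondegenerate. If also $c>2k-4$, then $\operatorname{Tan}F=\operatorname{Sec}F=\mathbb P^{m-1}$.*

### 2.3. An involution

Assume $c>0$. Omitting pullbacks from $X$, put
$$a=\frac{c_1(X)}{c+2},\qquad \psi=c_1(\Omega_p),\qquad b=a+\psi,\qquad \eta=\psi+\frac{c_1(X)}m=b-\frac{k-1}{m}\,a.$$
Since $\Omega_p=\tau^*\mathcal O(1)$, we use the same letters for the corresponding classes on $\mathbf P(T_X)$.

Every class on $U$ can be written uniquely as $\alpha=\alpha_0+\psi\alpha_1$ with $\alpha_0,\alpha_1\in p^*H^*(\mathcal M)$. Moreover $\psi^2=-p^*c_2(p_*T_p)$. Therefore $\bar\alpha=\alpha_0-\psi\alpha_1$ defines a ring involution. Put $\partial\alpha=p^*p_*\alpha=-2\alpha_1$. Direct calculation gives
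$$\partial a=1,\quad \bar a=b,\quad \bar\alpha=\alpha+(b-a)\partial\alpha,\quad \partial(\alpha\beta)=(\partial\alpha)\bar\beta+\alpha\,\partial\beta.\tag{1}$$
In particular $\partial(a^n)=\sum_{i=0}^{n-1}a^ib^{n-1-i}$.

The bundles $B$ and $A\otimes A\otimes\Omega_p$ are trivial on the fibres of $p$, so they are pulled back from $\mathcal M$. Thus $\operatorname{ch}B$ and $(e^{\psi/2}\operatorname{ch}A)^2$ are invariant. A square root with prescribed nonzero constant term is unique, so $e^{\psi/2}\operatorname{ch}A$ is invariant. Since $a+\psi/2$ is invariant, so is $e^{-a}\operatorname{ch}A$.

Define $\Theta=e^{-a}(1+\operatorname{ch}T_X)\in H^*(X)$. On $U$ we have
$$\Theta=(e^{-a}+e^{-b}+e^{-a}\operatorname{ch}A)+e^{-a}\operatorname{ch}B.$$
The expression in parentheses is invariant. Hence
$$\partial\Theta=\partial(e^{-a})\cdot\operatorname{ch}B.\tag{2}$$

Let $Z=U\times_{\mathcal M}U$, with projections $\pi_1,\pi_2$ and diagonal $\Delta$. Put $q_i=q\circ\pi_i$ and $a_i=\pi_i^*a$. The class $\alpha-a\,\partial\alpha$ is killed by $\partial$, so it comes from $\mathcal M$. This gives
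$$\pi_2^*\alpha=\pi_1^*\alpha+(a_2-a_1)\,\pi_1^*\partial\alpha\qquad\text{on }Z.\tag{3}$$
Off $\Delta$, the $PGL_2$-invariant expression $dt_1\,dt_2/(t_1-t_2)^2$ trivializes $\pi_1^*\Omega_p\otimes\pi_2^*\Omega_p$. Therefore
$$\pi_2^*\alpha=\pi_1^*\bar\alpha\qquad\text{on }Z\setminus\Delta.\tag{4}$$

## 3. The main proposition

**Proposition 2.** *Assume that $c\ge2k\ge2$ or $(c,k)=(3,2)$. Assume also that $H^i(\mathbb P^{m-1})\to H^i(F)$ is an isomorphism for $i\le2k-2$. Then $k=1$ and $F$ is a quadric.*

We keep these hypotheses throughout the section. Both parts of Lemma 1 apply. Comparing Leray spectral sequences gives
$$H^i(\mathbf P(T_X))\cong H^i(U)\qquad\text{for }i\le2k-2,\tag{5}$$
and the same holds after base change to a smooth curve.

### Step 1. Chains of two curves

Put $Z_x=q_1^{-1}(x)$ and $S(x)=q_2(Z_x)$. Thus $S(x)$ is the union of the curves of $\mathcal M$ through $x$.

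**Lemma 3.** *Each $S(x)$ has codimension $k$. For all $x,y\in X$, the intersection $S(x)\cap S(y)$ is nonempty, and its components have dimension at least $c-k+1$.*

*Proof.* The variety $Z_x$ is smooth and irreducible of dimension $c+1$. At $(o_1,o_2)\in Z_x\setminus\Delta$, the image of the differential of $q_2|_{Z_x}$ consists of the values at $o_2$ of the sections of $f^*T_X$ vanishing at $o_1$. This space is $\mathcal P_{o_2}$. Hence $\dim S(x)=c+1=m-k$.

Take a general $z\in X$ and general $o,o'\in F_z$. Lemma 1 and Terracini's lemma give $\mathcal P_o+\mathcal P_{o'}=T_zX$. Choose points $(o_1,o)$ and $(o_1',o')$ in $Z\setminus\Delta$, and put $x=q(o_1)$, $y=q(o_1')$. The maps $Z_x\to X$ and $Z_y\to X$ are transverse at these points.

Since $q_1$ is smooth, $S(x')$ meets $S(y')$ for all $(x',y')$ in an analytic neighbourhood of $(x,y)$. This condition is Zariski closed, so it holds on all of $X\times X$. The dimension bound follows because $X$ is smooth. ∎

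### Step 2. The cohomology of $X$

**Lemma 4.** *We have $H^{2n}(X)=\mathbb Qa^n$ for $n\le k$. Consequently $H^{2c+2}(X)=\mathbb Qa^{c+1}$.*

*Proof.* The second statement follows from the first by Poincaré duality. The first is clear for $n\le1$, and we argue by induction.

Let $2\le n\le k$ and $u\in H^{2n}(X)$. By (5) and the induction hypothesis,
$$\partial u=\sum_{i=0}^{n-1}\lambda_ia^ib^{n-1-i}$$
for some rational numbers $\lambda_i$. Subtracting $\lambda_0a^n$ from $u$, we may assume $\lambda_0=0$. We will show that then $u=0$.

Fix $y\in X$. Both $u$ and $\partial u$ vanish on $F_y$, so (3) gives
$$q_2^*u=0\quad\text{on }Z_y.\tag{6}$$

Suppose that some $\lambda_i$ is nonzero, and take the least such $i$. Then $1\le i\le n-1<k$. A general complete intersection $\Gamma\subset X$ of dimension $i$ is therefore disjoint from $S(y)$. Consider the projective scheme
$$W=\{(w,w')\in q_1^{-1}(\Gamma)\times Z_y:\ q_2(w)=q_2(w')\}.$$
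Here $w\notin\Delta$, because $q_1(w)\in\Gamma$ and $q_2(w)\in S(y)$. Pull classes back to $W$ through $w$. Since $u$ and $a^{i+1}$ vanish on $\Gamma$, equations (6), (4) and (1) give
$$0=q_2^*u=\pi_1^*\bigl(u+(b-a)\partial u\bigr)=\lambda_i\,a_1^ia_2^{n-i}\quad\text{on }W.$$

The image of $(q_1,q_2):W\to\Gamma\times X$ has fibre $S(x)\cap S(y)$ over $x\in\Gamma$. By Lemma 3, each such fibre has dimension at least $c-k+1\ge n-i$. So $W$ contains an irreducible $n$-dimensional subvariety that dominates $\Gamma$ and is generically finite over its image in $\Gamma\times X$. On this subvariety $a_1^ia_2^{n-i}$ has positive degree, a contradiction.

Hence $\partial u=0$, and (3) gives $q_1^*u=q_2^*u$ on $Z$. Now form $W$ with $X$ in place of $\Gamma$. By Lemma 3 it surjects onto $X$ through $q_1(w)$, and by (6) the pullback of $u$ vanishes. Pullback along a surjection from a projective variety to a smooth projective variety is injective on rational cohomology. Thus $u=0$. ∎

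### Step 3. A functional equation

Fix a member $f:\mathbb P^1\to X$ of the family, and put
$$Y=U\times_X\mathbb P^1\subset\mathbf P:=\mathbf P(f^*T_X).$$
This is a smooth subvariety of dimension $c+1$ with normal bundle $N|_Y$. On $Y$, the class $a$ is the class of a fibre.

Let $R=\mathbb Q[[a,b]]/(a^2)$, with $a$ and $b$ of degree one. The natural map $R\to H^*(Y)$ is injective in degrees at most $c$, because $\int_Yab^c=\deg F\ne0$.

By (5), the classes $c_i(B|_Y)$ with $i<k$ come from $R$. The self-intersection formula $c_k(B\otimes\Omega_p)|_Y=[Y]|_Y$ shows that $c_k(B|_Y)$ does too. So there are unique rational numbers $\beta_i,\gamma_i$ with
$$c_i(B|_Y)=\beta_ib^i+\gamma_iab^{i-1}\qquad(1\le i\le k).$$
Define $r_1,\dots,r_k\in\mathbb C$ by $1+\sum\beta_it^i=\prod(1+r_jt)$.

We claim that
$$r_j\ne-1\quad\text{and}\quad r_j\ne0\qquad\text{for all }j.\tag{7}$$
The self-intersection formula on $F$ gives $\prod(r_j+1)=\deg F$, which proves the first assertion. For the second, note that $B|_F$ is generated by $T_xX$. The section defined by $v\in T_xX$ vanishes at $o$ exactly when $v\in\mathcal P_o$. As $\operatorname{Tan}F=\mathbb P^{m-1}$, a general such section has a nonempty zero locus of codimension $k$. Hence $\prod r_j=\beta_k>0$.

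Apply Newton's formulas in $R$ to the above Chern classes. The resulting lift of $\operatorname{ch}(B|_Y)$ has the form
$$\mathbf{ch}=\sum_{j=1}^k e^{r_jb}+a\,\varphi(b),\qquad \varphi\in\mathbb Q[[b]].$$
With $D=d/db$, we have
$$\prod_{j=1}^k(D-r_j)\,\varphi=0.\tag{8}$$
Indeed, if the $r_j$ are distinct, Lagrange interpolation factors the total Chern class in $R\otimes\mathbb C$ as $\prod(1+r_jb+\varepsilon_ja)$. Then $\varphi=\sum\varepsilon_je^{r_jb}$, and (8) holds. Each coefficient of the left side of (8) is a universal polynomial in the $\beta_i$ and $\gamma_i$, so (8) holds in general. In particular $\varphi$ is an entire function.

**Lemma 5.** *We have*
$$\sum_{j=1}^k(e^{r_jb}-1)\equiv(1-e^{-b})\,\varphi(b)\pmod{b^{c+1}}.\tag{9}$$

*Proof.* Let $\Theta_n\in H^{2n}(X)$ be the components of $\Theta$. We have $\Theta_1=g_1a$ with $g_1=(c+2)-(m+1)=-k$.

Let $2\le n\le c+1$. By Lemma 4 there is $g_n\in\mathbb Q$ such that $u=\Theta_n-g_na^n$ satisfies $u\,a^{c+1-n}=0$. Apply $\partial$ to this equality and restrict to $Y$, where $u$ vanishes. By (1),
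$$(\partial u)|_Y\cdot b^{c+1-n}=0\quad\text{in }H^{2c}(Y).$$
By (2), the class $(\partial u)|_Y$ comes from $R$. The map $R\to H^*(Y)$ is injective in degree $c$, and $b$ is not a zero divisor in $R$. Hence $(\partial u)|_Y=0$.

Equation (2) now gives the following identity in $R$, modulo terms of degree greater than $c$:
$$\frac{e^{-b}-e^{-a}}{b-a}\,\mathbf{ch}\equiv\sum_{n=1}^{c+1}g_n\frac{b^n-a^n}{b-a}.$$
Multiply by $b-a$ and compare the coefficients of $a$, using $e^{-a}=1-a$ in $R$. The result is
$$\sum_je^{r_jb}+(e^{-b}-1)\varphi(b)\equiv-g_1=k\pmod{b^{c+1}}.\qquad∎$$

### Step 4. Solving the equation

**Lemma 6.** *The $r_j$ are real and at least $1$, and there are real numbers $\varepsilon_j\ge1$ such that*
$$c(B|_Y)=\prod_{j=1}^k(1+r_jb+\varepsilon_ja).$$
*If $k=1$, then $r_1=1$.*

*Proof.* The factorization follows once we show $\varphi=\sum\varepsilon_je^{r_jb}$, since then $\mathbf{ch}=\sum e^{r_jb+\varepsilon_ja}$.

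*The case $c\ge2k$.* By (8), the difference of the two sides of (9) is killed by
$$D\prod_j(D-r_j)(D-r_j+1).$$
This operator has order $2k+1\le c+1$. By uniqueness for linear differential equations, (9) is an identity of entire functions.

Evaluating at $b=2\pi\sqrt{-1}\,n$ gives $\sum_j\zeta_j^n=k$ for every $n\ge1$, where $\zeta_j=e^{2\pi\sqrt{-1}\,r_j}$. Newton's formulas force every $\zeta_j$ to equal $1$. So all $r_j$ are integers.

Dividing the identity by $1-e^{-b}$ gives $\varphi=\sum_{r\in\mathbb Z}\rho_re^{rb}$, where
$$\rho_r=\begin{cases}\#\{j:r_j\ge r\}&\text{if }r\ge1,\\-\#\{j:r_j<r\}&\text{if }r\le0.\end{cases}$$
By (8), $\rho_r$ can be nonzero only when $r$ is one of the $r_j$. By (7) we get $\rho_{-1}=0$, so no $r_j$ is less than $-1$. Using (7) again, all $r_j\ge1$.

Now take $\varepsilon_j=\rho_{r_j}/\#\{i:r_i=r_j\}\ge1$. Since $\rho_1=k\ne0$, some $r_j$ equals $1$. This gives the last assertion.

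*The case $(c,k)=(3,2)$.* Put $s=r_1+r_2$ and $t=r_1r_2$. Congruence (9) gives
$$\varphi(0)=s,\qquad \varphi'(0)=\sum_j\frac{r_j(r_j+1)}2,\qquad \varphi''(0)=\sum_j\frac{r_j(r_j+1)(2r_j+1)}6.$$
Substituting into $\varphi''-s\varphi'+t\varphi=0$ yields
$$(s-1)\bigl(6t-s(s+1)\bigr)=0.$$

By (F2), the map $\pi_2(F)\to\pi_2(\mathbb P^5)$ is onto. Since $c_1(B|_F)=sb$, the number $s$ is an integer. The sectional genus $g$ of $F$ satisfies $2g-2=(s-2)\deg F$, and $\deg F\ge3$ by nondegeneracy. Hence $s\ge2$ and $t=s(s+1)/6$. It follows that
$$(r_1-r_2)^2=\frac{s(s-2)}3\ge0,\qquad (r_1-1)(r_2-1)=\frac{(s-2)(s-3)}6\ge0.$$
So $r_1$ and $r_2$ are real and at least $1$. Finally, $\varphi(0)=s$ and $\varphi'(0)=2t$, so (8) gives $\varphi=r_2e^{r_1b}+r_1e^{r_2b}$. ∎

### Step 5. Proof of Proposition 2

Put $d_j=r_j+1$. By Lemma 6, $c(N|_Y)=\prod(1+x_j)$, where
$$x_j=d_jb+(\varepsilon_j-1)a=d_j(\eta+\nu_ja),\qquad \nu_j=\frac{k-1}m+\frac{\varepsilon_j-1}{d_j}\ \ge\ \frac{k-1}m.$$
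The restriction $H^{2k}(\mathbf P)\to H^{2k}(Y)$ is injective, because $k\le c$. The self-intersection formula therefore gives $[Y]=\prod x_j$ on $\mathbf P$. Since $a^2=0$ on $\mathbf P$, we also have
$$c(\Omega_{\mathbf P/\mathbb P^1})=(1-\eta)^m,\qquad\int_{\mathbf P}\eta^m=0,\qquad\int_{\mathbf P}a\eta^{m-1}=1.$$

The map $Y\to\mathbb P^1$ is smooth, so $\Omega_{Y/\mathbb P^1}$ is a vector bundle of rank $c$. Its Chern class $c_{c+1}$ vanishes. Writing $[t^n]$ for the coefficient of $t^n$, we obtain
$$0=\int_{\mathbf P}(1-\eta)^m\prod_j\frac{x_j}{1-x_j}
=\Bigl(\prod_id_i\Bigr)\sum_j\nu_j\,[t^{c+1}]\frac{(1-t)^m}{(1-d_jt)\prod_i(1-d_it)}.$$

View each coefficient as a residue and substitute $t=z/(1+z)$. All powers of $1+z$ cancel, because $m=c+k+1$. Thus
$$0=\sum_j\nu_j\,[z^{c+1}]\frac1{(1-r_jz)\prod_i(1-r_iz)}.$$
Each coefficient of $z^{c+1}$ here is positive, since all $r_i\ge1$. As $\nu_j\ge(k-1)/m$, we conclude that $k=1$. Lemma 6 then gives $\deg F=r_1+1=2$. ∎

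## 4. Proof of Theorem B

The hypotheses say that $c>k\ge1$ and $j=c-k+1\ge2$. By Lemma 1, $U$ is embedded in $\mathbf P(T_X)$ and $F$ is nondegenerate.

### Step 1. The bundle $T_X$ is stable

We measure slopes by degrees on curves of $\mathcal M$, so that
$$\mu(T_X)=\frac{c+2}m=1-\frac{k-1}m>\frac12.$$
Let $\mathcal F\subset T_X$ be saturated of rank $r$, with $0<r<m$. Take a general point $o\in U$, lying on the curve $f$, and put $x=q(o)$. This curve misses the locus where $\mathcal F$ is not a subbundle, which has codimension at least two.

By nondegeneracy, the tangent line of the curve at $x$ is not contained in $\mathcal F_x$. So every summand of $f^*\mathcal F$ has degree at most one. The summands of degree one lie in $\mathcal P$. Hence
$$\deg f^*\mathcal F\le s:=\dim(\mathcal F_x\cap\mathcal P_o).$$

If $\mathcal F_x+\mathcal P_o=T_xX$, then $s=r-k$, and $\mu(\mathcal F)\le1-k/r<\mu(T_X)$.

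Otherwise $L=\mathbf P(\mathcal F_x+\mathcal P_o)$ is a proper linear subspace of dimension $r+c-s$. Project $F_x$ from $\mathbf P(\mathcal F_x)$. By generic smoothness, the fibre through $o$ has dimension $s$, and $L$ contains the tangent spaces of $F_x$ along it. By (F3), $s\le r-s$. Thus $\mu(\mathcal F)\le1/2<\mu(T_X)$.

### Step 2. The class of $U$

Put $\delta=\deg F$. In $H^{2k}(\mathbf P(T_X))$ write
$$[U]=\delta\,(\eta^k+k\theta a\eta^{k-1})+\sum_{i\ge2}w_i\eta^{k-i},\qquad\theta\in\mathbb Q,\quad w_i\in H^{2i}(X).$$
We claim that $\theta=0$.

By the Mehta–Ramanathan theorem [MR], there is a smooth complete intersection curve $\Gamma\subset X$ such that $E=T_X|_\Gamma$ is semistable. Then $\eta$ is nef on $\mathbf P(E)$ [La, §6.4], and $\eta+ta$ is ample for all $t>0$. The subvariety $U_\Gamma=q^{-1}(\Gamma)$ has class $\delta(\eta+\theta a)^k$. Since $\eta^m=0$ on $\mathbf P(E)$,
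$$0\le\eta^{c+1}\cdot[U_\Gamma]=\delta k\theta\,(a\cdot\Gamma).$$
So $\theta\ge0$.

Suppose that $\theta>0$. We have $\dim U_\Gamma=j+k$, so by Hard Lefschetz multiplication by $\delta(\eta+\theta a)^k$ is injective on $H^j(U_\Gamma)$. By the self-intersection formula this map is $\tau^*\tau_*$. Hence $\tau_*$ is injective on $H^j(U_\Gamma)$, and
$$b_j(U_\Gamma)\le b_{j+2k}(\mathbf P(E))=b_j(\mathbf P(E)).$$
The last equality holds because $j\ge2$ and $j+2k=m$.

On the other hand,
$$b_j(U_\Gamma)=b_j(F)+b_1(\Gamma)\,b_{j-1}(F)+b_{j-2}(F),$$
and the same formula holds for $\mathbf P(E)$ with $\mathbb P^{m-1}$ in place of $F$. We have $b_i(F)\ge b_i(\mathbb P^{m-1})$ for $i\le j$, with strict inequality for $i=j$ by hypothesis. This is a contradiction, so $\theta=0$.

### Step 3. The Chow form is parallel

Let $\mathbf G\to X$ be the Grassmann bundle of $k$-dimensional subspaces of $T_X$, with tautological subbundle $\mathcal S$. Pull $U$ back along the smooth map $\mathbf P(\mathcal S)\to\mathbf P(T_X)$ and push it forward to $\mathbf G$. This gives an effective divisor $\mathcal D$. Its support over $x$ is the Chow hypersurface of $F_x$, which determines $F_x$. Since $\theta=0$,
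$$[\mathcal D]=\delta\Bigl(c_1(\mathcal S^*)+\frac km\,c_1(X)\Bigr).$$

As $\operatorname{Pic}\mathbf G\cong\mathbb Z^2$, the divisor $m\mathcal D$ is defined by a section of $(\det\mathcal S^*)^{m\delta}\otimes(\det T_X)^{k\delta}$. Taking the direct image, we get a nonzero section $\Phi$ of a vector bundle on $X$. This bundle is associated with $T_X$ by a representation of $GL_m$ in which scalars act trivially.

By Step 1 and the Uhlenbeck–Yau theorem [UY], $T_X$ has a Hermite–Einstein metric. The induced metric on the associated bundle has zero mean curvature. Every holomorphic section of such a bundle is parallel, by the Bochner formula [Ko, Chapter III]. So $\Phi$ is parallel.

Consequently the values of $\Phi$, read in arbitrary frames, lie in one $GL_m$-orbit. Thus $\Phi$ reduces the frame bundle holomorphically to the stabilizer of $\Phi_x$. Since $X$ is simply connected, the bundle reduces further to the identity component $G$ of this stabilizer.

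The group $G$ contains the holonomy group, which is connected and acts irreducibly because $T_X$ is stable. So $G$ acts irreducibly and is therefore reductive. It preserves $F_x$, so $G\ne GL_m$. By (F6), $X$ is an irreducible Hermitian symmetric space of rank at least two.

### Step 4. The list

A Borel subgroup of $\operatorname{Aut}^0X$ has a fixed point on the projective variety $\mathcal M$. The only irreducible curve in $X$ stable under this subgroup is the Schubert line. So $\mathcal M$ is the family of lines, and $d$ is the index of $X$.

The fibre $F$ is now rational homogeneous and has no odd cohomology. Hence $j$ is even, and so is $m=j+2k$. The pairs (dimension, index) of irreducible compact Hermitian symmetric spaces are
$$(uv,\,u+v),\quad(m,m),\quad\Bigl(\tbinom{n+1}2,\,n+1\Bigr),\quad\Bigl(\tbinom n2,\,2n-2\Bigr),\quad(16,12),\quad(27,18).$$
In rank at least two, the conditions that $m$ is even and $2d\ge m+4$ leave the even-dimensional quadrics, $\mathrm{Gr}(2,n)$, $\mathbb S_5$ and $E_6/P_1$. ∎

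For later use, the varieties in this list with $k\ge2$ have
$$(c,k)=(k+1,k)\ \text{ for }\mathrm{Gr}(2,k+3),\qquad(6,3)\ \text{ for }\mathbb S_5,\qquad(10,5)\ \text{ for }E_6/P_1.\tag{10}$$

## 5. Proofs of the remaining results

### Proof of Theorem A

The inequality $d\ge(3m+2)/4$ is equivalent to $c\ge3k-3$.

If $k=0$, then $X\cong\mathbb P^m$ by (F5). If $k=1$, then $c=m-2\ge2$ and the cohomological hypothesis of Proposition 2 holds trivially. So $F$ is a smooth quadric, and $X\cong Q^m$ by (F5).

Let $k\ge2$. Then $c>k$, so $F$ is embedded. Moreover, either $c\ge2k$ or $(c,k)=(3,2)$. Put $j=c-k+1$, and note that $j\ge2k-2$.

The restriction $H^i(\mathbb P^{m-1})\to H^i(F)$ is an isomorphism for $i<j$ by (F2), and it is injective for $i=j$. If it were also surjective for $i=j$, Proposition 2 would give $k=1$. Hence $b_j(F)>b_j(\mathbb P^{m-1})$, and Theorem B applies. Among the varieties in (10), only $\mathrm{Gr}(2,5)$ and $\mathbb S_5$ satisfy $c\ge3k-3$. ∎

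### Proof of Corollary C

By Mori's theorem, $X$ is covered by rational curves of anticanonical degree at most $m+1$. The index exceeds $(m+1)/2$, so these curves are lines. A dominating family of lines is unsplit.

The normal bundle of a line in $X$ is a subbundle of a direct sum of copies of $\mathcal O(1)$. If the line is free, all summands of its normal bundle therefore have degree $0$ or $1$. So the family is uniform, and Theorem A applies. ∎

### Proof of Theorem D

We use three more known results.

- **Ilic–Landsberg [IL].** Consider a vector space of symmetric $c\times c$ matrices whose nonzero elements all have rank $r>0$. Its dimension is at most $c-r+1$ if $r$ is even, and at most $1$ if $r$ is odd.
- **Ein [Ei, Theorem 4.5].** Let $V\subset\mathbb P^{c+k}$ be a smooth nonlinear $c$-fold with $\dim V^\vee=c$, $k\ge2$ and $c\le2k$. Then $V$ is $\mathbb P^1\times\mathbb P^{c-1}$, $\mathrm{Gr}(2,5)$ or $\mathbb S_5$ in its standard embedding.
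- **Landman** (see [Kl]). A smooth $c$-fold with dual defect $e$ satisfies $b_i=b_{i-2}$ for $c-e<i\le c$.

By Theorem A we may assume $k\ge2$. Take a general $o\in U$ and put $x=q(o)$. The minimal sections over the curve through $o$ correspond to the points $[\xi]\in\mathbf P(B_o^*)$.

By [OSW, §4], the splitting type of a minimal section determines the corank, along that section, of the evaluation map $\mathbf P(B^*)\to\mathbf P(\Omega_X)$. Both spaces are smooth over $X$, and over $x$ this map is the conormal map of $\tau|_{F_x}$. The kernel of its differential at $(o,[\xi])$ is isomorphic to the kernel of the second fundamental form $II_\xi$. So all the quadrics $II_\xi$ with $\xi\ne0$ have the same rank. As $o$ is general, this rank is $c-e$, where $e$ is the dual defect of the VMRT.

If $c=e$, the VMRT is linear, and (F4) gives $k=0$, which we excluded. So $c-e>0$. By Ilic–Landsberg, $c-e$ is even and $k\le e+1\le c-1$. Lemma 1 shows that $F$ is embedded and nondegenerate, and (F3) gives $e=k-1$. That is, $\dim F^\vee=c$.

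If $c\le2k$, Ein's theorem and (F5) show that $X$ is $\mathrm{Gr}(2,c+2)$, $\mathbb S_5$ or $E_6/P_1$.

Suppose that $c>2k$. No pair in (10) satisfies this inequality. By Theorem B and (F2), $F$ therefore has the cohomology of projective space in degrees up to $c-k+1=c-e$. Landman's theorem extends this to all degrees up to $c$. Proposition 2 then gives $k=1$, a contradiction. ∎
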